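# Optimal placement of many traps in a class of fractal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask where $k$ traps should be placed on the fractal networks $G_n(t)$ of Peng and Agliari to minimize the mean trapping time. Their work settles $k=1$. For every $n\ge4$ we give explicit trap sets that are asymptotically optimal as $k\to\infty$ with $k/N\to0$, where $N$ is the number of nodes. The minimum behaves as $(N/k)^{1+1/d_f}$ times a nonconstant log-periodic function, which we compute in closed form. On the associated fractal trees, which include the Peano basin, the same sets are exactly optimal at finite size. For the fractal cactus, $n=3$, we prove the same scaling law and find the optimum when $k$ is a power of three, but do not obtain the whole periodic function.

**A branched molecule can carry several reaction centres, and their arrangement matters greatly. On $G_n(t)$, $n$ traps filling the central clique perform, to leading order, no better than one. We show that $n$ well-placed traps shorten the trapping time by a factor $2n$, and that no placement does better. As traps are added, the best arrangement passes through five stages and then repeats on a finer scale.**

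## I. Introduction

Consider a simple random walk on a graph with $E$ edges and degrees $d_x$. Let $T_{x\to B}$ be the mean first-passage time from $x$ to a node set $B$. The mean trapping time (MTT) and its optimal value are
$$T(B)=\sum_x\frac{d_x}{2E}\,T_{x\to B},\qquad T_k^*=\min_{|B|=k}T(B).\tag{1}$$

Peng and Agliari [1] computed the MTT on $G_n(t)$ for several single nodes and two trapping cliques, always finding the order $(2n)^t$. They also proved that a central node is the best single trap.

The central trap on the related fractal trees was treated in [2], and recursive methods for prescribed targets appear in [3]. Optimizing over the targets is harder. Problem (1) is NP-hard on general graphs [4], and greedy approximations are available for problems of this type [5]. For a related resistance objective, exact solutions are known in special cases, such as two leaders on regular trees [6]. In Euclidean domains, many-trap asymptotics were studied in [7,8].

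We know of no exact solution of (1) on a fractal for unbounded $k$. The nearest analogue is the optimal quantization of the Cantor distribution [9], whose coefficient also oscillates. There each point is served by its nearest centre, whereas traps interact through the diffusion field.

We prove that, as $k\to\infty$ and $k/N\to0$,
$$T_k^*=\Big(\frac Nk\Big)^{\theta}\Phi_n(\log_nk)\,[1+o(1)],\qquad \theta=1+\frac1{d_f},\tag{2}$$
where $N=n^t$ and $d_f=\log n/\log2$. The function $\Phi_n$ is continuous, positive, nonconstant and of period one. We determine it for all $n\ge4$.

Sections II and III describe the networks and their electrical properties. Section IV gives the method and results for $n\ge4$, and Sec. V treats $n=3$. Section VI concludes. The proofs are in the Appendices.

## II. The network structure

Fix $n\ge3$. The network $G_n(1)$ is the complete graph on $n$ nodes. To form $G_n(t)$, take $n$ copies of $G_n(t-1)$, choose in each a node farthest from its central clique, and join the chosen nodes into a new central clique.

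We also use the trees $\mathcal T_t$ of [2]. The tree $\mathcal T_0$ is an edge, whose ends are its *terminals*. To form $\mathcal T_t$, glue $n$ copies of $\mathcal T_{t-1}$ at one terminal each. The glued vertex is the *centre*, and the remaining terminals of two of the copies are the new terminals. The path between them is the *spine*, and its length equals the diameter. The cases $n=3$ and $n=4$ are the T fractal and the Peano basin.

The edges at the terminals are among those farthest from the centre, and all such edges are equivalent by symmetry. By induction, **$G_n(t)$ is the line graph of $\mathcal T_t$**. Its nodes are the edges of the tree, and its cliques are the *branch vertices*, those of degree $n$.

Replacing each edge of $\mathcal T_j$ by a copy of $\mathcal T_{t-j}$ gives $\mathcal T_t$. These copies are the *cells of level $j$*. Their centres are the $n^j$ branch vertices of *generation* $j+1$. The number of branch vertices of generation at most $j$ is $I_j=(n^j-1)/(n-1)$.

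When $j$ is fixed, we call the cells of level $j$ *bonds*. Branch vertices of generation $j$ are *new*, and earlier ones are *old*. Each bond has one new end. It is *internal* if the other end is old, and *pendant* if the other end is a leaf. For $j\ge2$, a new vertex has $d=1$ or $d=2$ internal bonds, and $d$ is its *type*.

## III. Electrical properties

### A. Energy and flux

Give each edge of $\mathcal T_t$ resistance (length) $2^{-t}$ and mass $n^{-t}$, with half of the mass at each end. Let $\mu$ be the resulting vertex mass and $\mathcal E$ the Dirichlet energy. For a nonempty vertex set $A$, put
$$\mathcal I(f)=2\sum_v\mu(v)f(v)-\mathcal E(f),\qquad D(A)=\max_{f|_A=0}\mathcal I(f).$$

The maximizer $h_A$ is the potential produced by injecting the currents $\mu$ and grounding $A$. The first-step equations show that the MTT on $\mathcal T_t$ is $2(2n)^tD(A)$. By Thomson's principle [10], $D(A)$ is also the least energy of a flow carrying $\mu$ to $A$.

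Let $J_p\ge0$ be the flux absorbed at $p\in A$, including $\mu(p)$. Summation by parts gives, for every function $w$,
$$\mathcal I(h_A+w)=D(A)+2\sum_{p\in A}J_pw(p)-\mathcal E(w).\tag{3}$$
In particular, if $\Gamma_p$ is the conductance from $p$ to the other traps, then
$$D(A\setminus\{p\})-D(A)=J_p^2/\Gamma_p,\qquad h_{A\setminus\{p\}}(p)=J_p/\Gamma_p.\tag{4}$$

### B. Energy of a cell

We use the constants
$$\epsilon=\frac1{2n},\quad\rho=\frac1{2n^2},\quad a=\frac{n-1}{2n-1},\quad b=a-\frac14,\quad c=\epsilon a,\quad\gamma=\frac{(1-\epsilon)^2}2.$$
Descending one level multiplies potentials by $\epsilon$ and energies by $\rho$.

Let $b_t$ be the value of $D$ when the two terminals are grounded. Each absorbs flux $1/2$, so releasing one adds $1/4$. If the centre is grounded as well as both terminals, it has flux $(n-1)/n$ and conductance $4$. Thus (4) gives
$$b_{t+1}=\rho\Big(nb_t+\frac{n-2}4\Big)+\frac{(n-1)^2}{4n^2},\qquad\text{so}\qquad b_t=b(1-\epsilon^t).$$

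Define $C(A)=D(A)+b\epsilon^t$, sharing the added constant equally among the edges. In its own units, a trap-free cell then contributes $b$ if both terminals are grounded, and $a$ if one is grounded and the other is a leaf. Its terminal fluxes and its resistance do not depend on $t$. By (3), $C(A)$ is therefore unchanged when the tree is refined. We set
$$V_k=\inf_t\ \min\{C(A):A\subset\mathcal T_t,\ 1\le|A|\le k\}.$$

### C. From the tree to the network

For a node set $B$ of $G_n(t)$, write $\widetilde T(B)=(1-n^{-t})T(B)/[2(2n)^t]$. Appendix A shows that every $B$ has a vertex set $A$ with $|A|\le|B|$ and
$$\widetilde T(B)^{1/2}\ge D(A)^{1/2}-\tfrac32\epsilon^{t/2}.\tag{5}$$
Conversely, if $B$ is obtained by choosing one edge at each vertex of $A$, then
$$\widetilde T(B)^{1/2}\le\Big(D(A)+2^{-t-1}\sum_{p\in A}J_p^2\Big)^{1/2}+\tfrac32\epsilon^{t/2}.\tag{6}$$
Hence $T_k^*/[2(2n)^t]\to V_k$ for each fixed $k$.

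## IV. First passage to an optimal set of nodes

Throughout this section, $n\ge4$.

### A. Main method

Following the multiplier method [11], we charge a price for each trap and minimize
$$C(A)+\lambda\rho^j|A|.\tag{7}$$
A minimizer is optimal among all sets of its size. The difficulty is that traps may lie at arbitrarily fine scales. Appendix B rules this out.

**Lemma 1.** *If $1\le j<t$ and $1/4<\lambda\le n/4$, every minimizer of (7) consists of branch vertices of generation at most $j+1$.*

Only the ends and centres of bonds remain. Appendix C solves this reduced problem at five critical prices.

### B. Main results

Fix $j\ge2$ and start from the $n^{j-1}$ new vertices, for which $C=a\epsilon^j$. Perform the following stages in order. Within a stage, the moves may be made in any order.

| Stage | Move | Number of moves | Traps gained per move |
|---|---|---|---|
| 1 | Add an old vertex | $I_{j-1}$ | $1$ |
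| 2 | Replace a new vertex of type 1 by the centres of its pendant bonds | $(n-2)I_{j-1}+2$ | $n-2$ |
| 3 | The same, for type 2 | $I_{j-1}-1$ | $n-3$ |
| 4 | Replace an old vertex of generation $\le j-2$ by the centres of its $n$ bonds | $I_{j-2}$ | $n-1$ |
| 5 | The same, for generation $j-1$ | $n^{j-2}$ | $n-1$ |

The process ends at the $n^j$ bond centres, which form the starting set for $j+1$. We call every set met along the way a *stage set*. The critical prices are
$$\lambda_1=\frac n4,\qquad\lambda_2=\frac12+\frac{n+1}{8n^2(n-2)},\qquad\lambda_3=\frac12+\frac{n-2}{8n^2(n-1)(n-3)},$$
$$\lambda_4=\lambda_5+\frac{2n-1}{8(n-1)^2},\qquad\lambda_5=\frac{2n+1}{8n}.\tag{8}$$

On $[n^{j-1},n^j]$, let $\widehat V$ be the continuous function that starts at $a\epsilon^j$ and has slope $-\lambda_i\rho^j$ over the range of sizes covered by stage $i$.

**Theorem 1.** *For all $k\ge n$ we have $V_k\ge\widehat V(k)$. Every stage set $A$ is optimal:*
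$$C(A)=V_{|A|}=\widehat V(|A|).\tag{9}$$
*For $1\le k\le n$,*
$$V_k=\rho\left[na-\frac{k-1}2+\min\Big\{\frac{(k-1)(4n-1)}{8n^2},\ \frac{(n-k)^2}{2k}\Big\}\right].\tag{10}$$

For each $k\le n^{t-1}$ covered by (9) or (10), the least MTT on the finite tree $\mathcal T_t$ is therefore exactly $2(2n)^tV_k-2b$. Consecutive stage sizes differ by at most $n-1$. By monotonicity, $V_k=\widehat V(k)[1+O(1/k)]$ for all $k\ge n$.

To describe the limit, let $\Psi$ be continuous on $[1,n]$, with $\Psi(1)=c$ and slope $-\rho\lambda_i$ on $[x_{i-1},x_i]$, where
$$(x_0,\dots,x_5)=\Big(1,\ \frac n{n-1},\ \frac{n^2-3n+4}{n-1},\ n-1,\ n-1+\frac1n,\ n\Big).$$
Extend it by $\Psi(nx)=\epsilon\Psi(x)$, and put $\Phi_n(u)=2(2n)^u\Psi(n^u)$.

**Theorem 2.** *On $G_n(t)$, uniformly for $n\le k\le N/n$,*
$$T_k^*=\Big(\frac Nk\Big)^{\theta}\Phi_n(\log_nk)\Big[1+O\Big(\frac1k\Big)+O\Big(\Big(\frac kN\Big)^{1/d_f}\Big)\Big],\tag{11}$$
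*with constants depending only on $n$. This value is attained, within the stated error, by taking a largest stage set of size at most $k$ and trapping one node in each corresponding clique.*

*Proof.* The breakpoints of $\widehat V$ differ from $x_in^{j-1}$ by $O(1)$. Hence $\widehat V(k)=\Psi(k)[1+O(1/k)]$, which has order $k^{-\theta}$.

Each component of the complement of a stage set meets at most $n$ bonds. Thus $J_p=O(1/k)$, and $\sum J_p^2=O(1/k)$ because $\sum J_p=1$. Now apply (5), (6) and Theorem 1, using $N^\theta=(2n)^t$ and $\theta/2\ge1/d_f$. ∎

The piecewise linear function $\Psi$ is not a multiple of $x^{-\theta}$, so $\Phi_n$ is not constant. For example, $\Phi_4(1/2)/\Phi_4(0)\approx1.71$.

## V. The fractal cactus

**Theorem 3.** *Let $n=3$. Then (2) holds with a continuous, positive, nonconstant function $\Phi_3$ of period one. Moreover, for every $j\ge0$,*
$$V_{3^j}=6^{-j}/15,\tag{12}$$
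*and this value is attained by the centres of the cells of level $j$.*

The proof is in Appendix D.

The five-stage solution itself fails for $n=3$. At the end of stage 1, move a trap of type 2 a quarter of the way along its pendant bond. By (4), $C$ changes by
$$\rho^j\Big[\tfrac16\big(\tfrac{19}{18}\big)^2-\tfrac14\big(\tfrac{17}{18}\big)^2\Big]<0.$$

## VI. Conclusion

We have extended the single-trap optimum of [1] to many traps. Since $\theta>1$, well-placed traps reduce the MTT faster than in proportion to their number. To leading order, multiplying a large $k\ll N$ by $n$ divides the optimal MTT by $2n$. Four of the five stages remove an existing trap, so the optimal sets found here are not nested.

Two questions remain open: the explicit form of $\Phi_3$, and the exact value of $V_k$ between consecutive stage sizes.

## Appendix A: Derivation of Eqs. (5) and (6)

Since $\sum_{i<i'}(f_i-f_{i'})^2=\min_z n\sum_i(f_i-z)^2$, a clique is electrically a star with arms of resistance $1/n$. We may therefore place the nodes of $G_n(t)$ at the edge midpoints of $\mathcal T_t$. Using $2E=n(n^t-1)$ and rescaling, $\widetilde T(B)$ is the least energy of a flow carrying the loads $\tilde\mu(x)=d_xn^{-t-1}$ to $B$.

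Cut any half-edge. A side containing $i$ branch vertices has $(n-2)i+1$ leaves, so its $\mu$-mass is $[(n-1)i+\frac12]n^{-t}$. Its $\tilde\mu$-mass is within $n^{-t}$ of $(n-1)i\,n^{-t}$.

The flow carrying $\tilde\mu-\mu$ to a fixed trap is thus at most $\frac32n^{-t}$ in absolute value everywhere, and its energy is at most $\frac94\epsilon^t$. Extending the flow definition of $D$ to sets of midpoints, the triangle inequality gives
$$|\widetilde T(B)^{1/2}-D(B)^{1/2}|\le\tfrac32\epsilon^{t/2}.$$

Suppose a midpoint trap receives flows $F_1\ge F_2\ge0$. Move it to the end from which $F_1$ comes. That half-edge now carries $F_2$, so the energy does not increase. This gives (5).

Conversely, moving a vertex trap $p$ to an adjacent midpoint changes the flow on one half-edge from some $F\in[0,J_p]$ to $J_p-F$. This gives (6).

## Appendix B: Proof of Lemma 1

Use units in which a bond has length and mass one. Let $A$ minimize $C(A)+\lambda|A|$. By (4), every trap satisfies
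$$J^2\ge\lambda\Gamma.\tag{B1}$$
For a lone trap this is trivial, since $\Gamma=0$.

### 1. Two estimates

Consider some of the branches at a vertex $v$. Ground $v$ and the traps in these branches. Let $Q$ be the flux they send to $v$, and $\Gamma$ their conductance from $v$ to the other traps. Let $U\ni v$ be a subtree of these branches, and let $H$ be the potential of $U$ in isolation, grounded only at $v$. Then
$$Q\ge\operatorname{mass}(U)-\Gamma\max H.\tag{B2}$$

To see this, let $\psi$ equal $1$ at $v$, vanish at the other traps and be harmonic elsewhere. Write $\mu_U$ for the mass supplied by the edges of $U$. Reciprocity gives $Q\ge\sum\mu_U\psi$. Extend $H$ by constants outside $U$. Then $\sum\mu_U(1-\psi)=\mathcal E(H,1-\psi)$. The last expression is a sum of values of $H$ at traps, with nonnegative weights of total $\Gamma$. This proves (B2).

If $U$ is a unit cell, then $\max H\le1/2$ for every $v\in U$. This holds for a single edge. For the induction, write $H_v$ for the potential grounded at $v$, and let $M$ be the centre. The triangle inequality for first-passage times gives
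$$H_v(z)\le H_M(z)+H_v(M)\le\frac1{4n}+\Big(\frac{n-1}{2n}+\frac1{4n}\Big)=\frac12.$$

Next, let $\phi(s)$ be the potential at spine position $s$ in a unit cell with both terminals grounded. Then
$$\phi(s)\le\frac{n-1}n\,s(1-s).\tag{B3}$$
This follows by induction from symmetry, the value $\phi(\frac12)=\frac{n-1}{4n}$, and the recursion $\phi(s)=2s\phi(\frac12)+\epsilon\phi(2s)$ for $s\le\frac12$.

### 2. Reduction to one trap on a spine

Taking $U$ to be a bond in (B2) gives $J\ge1-\Gamma/2$ for every trap. If $J\le1/2$, then $\Gamma\ge1$, contradicting (B1). So $J>1/2$.

An edge at a trap carries a flow $F\le J/2$. Otherwise, moving the trap across that edge would replace $F$ by the smaller flow $J-F$.

Suppose a trap $p$ violates the lemma. It lies in a unique cell $S$ of level $j+1$, inside a bond $e$. Call an edge at $p$ *open* if it begins a path that avoids the other traps and ends at a terminal of $S$ which is a branch vertex.

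The edges that are not open, together with $\mu(p)$, supply at most the mass of $S$, namely $1/n\le1/4$. If at most one edge were open, we would have $J\le1/2$. So two edges are open.

It follows that $p$ lies inside the spine of $S$, that both terminals are branch vertices, and that the spine has no other trap. The same argument applies to any other trap in $S$, so $p$ is the only one. One terminal of $S$ is an end $L$ of $e$, and the other is the centre $M$ of $e$.

### 3. Moving the trap to a terminal

Let $\ell=1/2$ be the length of $S$. Let $p$ be at distance $s\ell$ from $L$, and put $s'=1-s$. Let $x/\ell$ and $y/\ell$ be the conductances from $L$ and $M$ to the traps, through the outside of $S$. Put
$$X=\frac{h_A(L)}{s\ell},\qquad Y=\frac{h_A(M)}{s'\ell}.$$
By superposition $J=X+Y+\nu$, where $\nu$ is the flux at $p$ when $L$ and $M$ are grounded. By (4) and (B3), $\nu\le(n-1)/n^2\le3/16$.

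Adding a trap at $L$ gains $\ell s(1+sx)X^2$. Removing $p$ afterwards costs $\ell s(Y+\nu)^2(1+s'y)/(1+y)$. Optimality, and the symmetric comparison with $M$, give
$$\alpha X\le Y+\nu,\qquad\beta Y\le X+\nu,\tag{B4}$$
where
$$\alpha^2=\frac{(1+sx)(1+y)}{1+s'y},\qquad\beta^2=\frac{(1+s'y)(1+x)}{1+sx}.$$

Let $P=\alpha\beta=\sqrt{(1+x)(1+y)}$. Since $\alpha,\beta\ge1$, we have $\alpha+\beta\le P+1$. Elimination in (B4) yields
$$(P-1)X\le(\beta+1)\nu,\qquad(P-1)Y\le(\alpha+1)\nu,\tag{B5}$$
$$(P-1)J\le2(P+1)\nu.\tag{B6}$$

Let $Q_L$ and $Q_M$ be the fluxes arriving from outside $S$ when $L$ and $M$ are grounded. By (4),
$$X\ge\frac{Q_L}{1+sx},\qquad Y\ge\frac{Q_M}{1+s'y}.\tag{B7}$$
Apply (B2) to the other $n-1$ bonds at $L$, and to the other $n-1$ subcells of $e$ at $M$. This gives
$$Q_L\ge n-1-x,\qquad Q_M\ge\frac{n-1}n-\epsilon y\ge\frac34-\frac y8.\tag{B8}$$

If $e$ is pendant, those subcells contain no trap, by part 2. Then $y=0$, $Y\ge3/4$, and (B4) gives $J\ge3/2$.

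If $e$ is internal, enlarge $U$ by the other $n-1$ bonds at the far end of $e$. It then has mass $n-1/n$, and $\max H\le n/2+1/(4n)$. Hence
$$Q_M\ge n(1-y)-\frac{2+y}{2n}\ge\frac{15}4-\frac{33}8y\qquad(y\le1).\tag{B9}$$

Finally, put $\sigma=\sqrt{1+x}$ and $\tau=\sqrt{1+y}$. From $J\ge(1+\alpha)X$, $\alpha\ge\sqrt{1+sx}$ and their counterparts at $M$, we get
$$J\ge Q_L\frac{1+\sigma}{\sigma^2},\qquad J\ge Q_M\frac{1+\tau}{\tau^2}.\tag{B10}$$

### 4. The contradiction

*We first show that $x>5/4$.* If $\sigma\le5/4$, then (B8) and (B10) give $J\ge1.44n-2.25$. By (B4), $X,Y\ge J/2-\nu\ge0.39n$. Replacing $p$ by both $L$ and $M$ then gains at least
$$\tfrac12(sX^2+s'Y^2-ss'\nu^2)>n/4\ge\lambda,$$
which is impossible.

If $5/4\le\sigma\le3/2$, then (B6), (B8) and (B10) imply $(4-\sigma^2)(\sigma-1)/\sigma^2\le3/8$. The left side is concave on this interval, with end values $39/100$ and $7/18$. Both exceed $3/8$, so this is also impossible.

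Thus $x>5/4$, and (B6) gives $J<15/8$. If $e$ is internal, then also $y>9/16$, since otherwise (B9) and (B10) give $J>2$.

*Suppose $s\ne1/2$.* Apply (B6) to the cell of level $j+2$ containing $p$. Its parameters satisfy
$$\nu'\le\frac3{64},\qquad x'\ge\frac x{2+x}>\frac5{13},\qquad y'\ge\frac y{2+y}.$$
For pendant $e$, this gives $J<1.16$, contradicting $J\ge3/2$. For internal $e$, we have $y'>9/41$ and hence $J<0.73$. But
$$\Gamma=\frac2{s+1/x}+\frac2{s'+1/y}\ge\frac8{1+1/x+1/y}>2.2,$$
contradicting (B1).

*Suppose $s=1/2$.* Now $\alpha$ and $\beta$ increase in both $x$ and $y$. The upper bounds on $X$ and $Y$ from (B5) therefore decrease in both. We alternate these with the lower bounds (B7)–(B9).

For pendant $e$,
$$x>\tfrac54\ \Rightarrow\ X<0.82\ \Rightarrow\ x>1.54\ \Rightarrow\ Y<0.74,$$
contradicting $Y\ge3/4$.

For internal $e$,
$$x>\tfrac54,\ y>\tfrac9{16}\ \Rightarrow\ X<\tfrac12,\ Y<0.52\ \Rightarrow\ x>2,\ y>0.7\ \Rightarrow\ Y<0.39\ \Rightarrow\ y>1.$$
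Then $P>\sqrt6$, so $J<0.9$, while $\Gamma>10/3$. This contradicts (B1). ∎

## Appendix C: Proof of Theorem 1

### 1. A sum over vertices

We keep the units of Appendix B and take $2\le j<t$. By Lemma 1, it suffices to consider traps at branch vertices of $\mathcal T_j$ and at bond centres. A bond is *occupied* if its centre is a trap, and *empty* otherwise. A branch vertex of $\mathcal T_j$ is *free* if it is not a trap.

First ground every branch vertex of $\mathcal T_j$. Section III B gives the following data.

| Bond | Contribution to $C$ | Flux to a grounded end | Conductance from that end |
|---|---|---|---|
| Occupied | $c$, less $\epsilon^2/2$ per grounded end | $\epsilon$ | $2$ |
| Empty internal | $b=c+\frac14-\epsilon$ | $\frac12$ | $1$ |
| Empty pendant | $a=c+\frac12-\epsilon$ | $1$ | $0$ |

Suppose a vertex $v$ meets $m$, $r$ and $l$ bonds of these three kinds. In (3), release each free vertex to the potential
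$$u_v=\frac{m\epsilon+r/2+l}{2m+r},$$
and extend harmonically. Note that $u_v\ge\epsilon$ when $r\ge1$. An empty bond joining two free vertices $v,v'$ contributes the cross term $2u_vu_{v'}\ge2\epsilon^2$.

Let $N_i$ and $N_p$ count the empty internal and empty pendant bonds. Let $N_f$ count the empty bonds joining two free vertices. Then $\mathcal H=C(A)+\lambda|A|-n^j(c+\lambda)$ satisfies
$$\mathcal H\ge\sum_vF_v-(\lambda-\tfrac14+\epsilon)N_i-(\lambda-\tfrac12+\epsilon)N_p+2\epsilon^2N_f.\tag{C1}$$
Here $F_v=\lambda-m\epsilon^2/2$ at a trap, while at a free vertex
$$F_v=\frac{(m\epsilon+r/2+l)^2}{2m+r}-\frac{m\epsilon^2}2=\max_u\big[-2m(u-\tfrac\epsilon2)^2+r(u-u^2)+2lu\big].\tag{C2}$$
Equality holds in (C1) when $N_f=0$, and so for every stage set.

Let $e_r$ be the value of (C2) when $l=0$ and $m=n-r$. As a maximum of affine functions, it is convex in $r$. Its relevant values are
$$e_0=0,\quad e_1=\frac{3n-1}{8n^2},\quad e_2=\frac1n-\frac{n-2}{8n^2(n-1)},\quad e_n=\frac n4.$$

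A free vertex satisfies
$$F_v\ge e_r+2\epsilon l\ge0.\tag{C3}$$
For $r\ge1$, insert the maximizer for $e_r$, which is at least $\epsilon$, into (C2). For $r=0$, use $F_v=\epsilon l+l^2/(2m)$.

At a new vertex, write $\widetilde F_v=F_v-l(\lambda-\frac12+\epsilon)$. If the vertex is free and $\lambda\le\frac12+\epsilon$, then (C3) gives $\widetilde F_v\ge e_r$. This covers $\lambda_2,\dots,\lambda_5$.

We now show that every set of stage $i$, including its first and last, minimizes $\mathcal H$ at $\lambda=\lambda_i$.

### 2. Stage 1

Let $\lambda=n/4$ and drop the last term of (C1). Up to an additive constant, each occupied internal bond is charged $\lambda-\frac14+\epsilon$, and each occupied pendant bond is charged $\lambda-\frac12+\epsilon$.

An old vertex has $F_v\ge\lambda-m(\frac14+\gamma)$; if it is free, take $u=\frac12$ in (C2). Give it $\frac14+\gamma$ from each occupied bond, so that its total is at least $\lambda$.

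Each occupied internal bond retains $n/4-1+1/n-\epsilon^2/2>2/9$. Give this remainder, and all pendant charges, to the new ends. A new trap then has total at least $\lambda$. So does a free new vertex, as we check according to its number of occupied pendant bonds.

- With at least two, the charges alone exceed $2\lambda-1\ge\lambda$.
- With exactly one, $l\ge n-3$. Taking $u=\frac13$ shows that $F_v$ plus the internal charges is at least $\frac23(n-3)-\frac29\ge\frac12-\epsilon$.
- With none, $l\ge n-2$ and $m+r\le2$. Taking $u=l/4$ gives $F_v\ge(n-2)^2/4\ge\lambda$.

In a set of stage 1, every vertex has total exactly $\lambda$. These sets are therefore minimizers.

### 3. Stages 2 and 3

Let $\lambda\in\{\lambda_2,\lambda_3\}$, so that $\frac12<\lambda<\frac12+\epsilon$. Put
$$K_d=\min\{e_d,\ \lambda-(n-d)(\lambda-\tfrac12+\epsilon)\}.$$
A new vertex of type $d$ satisfies
$$\widetilde F_v\ge K_d-(d-r)(e_2-e_1).$$
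For a free vertex this follows from the convexity of $e_r$. For a trap it follows from $\lambda>\gamma$ and $\epsilon^2/2\le e_2-e_1$.

Again charge each occupied internal bond $\lambda-\frac14+\epsilon$. Give $e_2-e_1$ to its new end. Since $e_2-e_1<\epsilon+\frac1{16}$, at least $\lambda-\frac5{16}$ remains for its old end.

An old trap now has total at least $\lambda$. For a free old vertex, (C3) and the choice $u=\frac14$ give a total of at least
$$\max\{0,\tfrac34-\tfrac5{16}m\}+m(\lambda-\tfrac5{16})\ge\lambda,$$
as one checks for $m=0,1,2$ and $m\ge3$.

Thus each old vertex contributes at least $\lambda$, and each new vertex at least $K_d$. Equality holds when all old vertices are traps, all internal bonds are empty, and each new vertex takes the cheaper of two options. It is either free with all pendant bonds occupied, or a trap with all pendant bonds empty.

The first option is cheaper exactly when
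$$\lambda<\frac12+\frac{d\epsilon-e_d}{n-d-1}.$$
This threshold is $\lambda_2$ for $d=1$ and $\lambda_3<\lambda_2$ for $d=2$, and the options tie there. This proves the claim for stages 2 and 3.

### 4. Stages 4 and 5

Let $\lambda\in\{\lambda_4,\lambda_5\}$ and $\delta=(\lambda-\lambda_5)/n$. For $n\ge4$,
$$\lambda\le\tfrac{109}{288}<\tfrac{49}{128}\le\gamma,\qquad\delta\le2\epsilon^2,\qquad ne_1\ge\lambda_5,\qquad e_2<\tfrac14.$$
A new trap therefore satisfies
$$\widetilde F_v=\lambda-(n-r)\tfrac{\epsilon^2}2+l(\gamma-\lambda)\ge\tfrac14+n\delta\ge e_r+r\delta.$$

For each empty internal bond whose old end is free, transfer $\delta$ to that end. Take it from the new end if that is a trap, and from the last term of (C1) otherwise. Every new vertex retains at least $e_r$.

A free old vertex now has at least $r(e_1+\delta)\ge r\lambda/n$. An old trap has $\lambda-(n-r)\epsilon^2/2\ge r\lambda/n$. Each internal bond has one old and one new end, so
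$$\mathcal H\ge\sum_{v\text{ new}}(e_{r_v}-\omega r_v),\qquad\omega=(1-2\epsilon)\lambda-\tfrac14+\epsilon.$$
Equality holds for the sets of stages 4 and 5.

At $\lambda_4$ we have $\omega=e_2-e_1$, so both $r_v=1$ and $r_v=2$ minimize a summand. At $\lambda_5$ we have $\omega=e_1$, so both $r_v=0$ and $r_v=1$ do.

Every new vertex has exactly one neighbour of generation $j-1$ in $\mathcal T_j$. Hence $r_v\in\{1,2\}$ throughout stage 4, and $r_v\in\{0,1\}$ throughout stage 5. These sets are therefore minimizers.

We have shown that all sets of stage $i$ minimize (7) at $\lambda_i$. Their points $(|A|,C(A))$ lie on a line of slope $-\lambda_i\rho^j$, and no set lies below that line. This proves (9) and $V_k\ge\widehat V(k)$.

### 5. Derivation of Eq. (10)

The case $k=n$ is contained in (9). For $k<n$, take $j=1$, so that all bonds are pendant, and let $A$ be optimal among sets of size $k$.

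Some bond has no trap except possibly at the centre of the tree. Adding a trap at the centre of that bond gains at least $\gamma$, because its flux is at least $1-\epsilon$ and its conductance at most $2$. Moving an existing trap there cannot improve $A$. So (B1) holds with $\lambda=\gamma>1/4$.

Appendix B changes the number of traps in only one other place, to exclude $J\ge1.44n-2.25$. In a pendant bond $Y+\nu\le1$, so (B4) gives $J\le2$ directly. The conclusion of Lemma 1 therefore holds for $A$.

Two candidates remain. The centre of the tree with $k-1$ bond centres has $C=na-(k-1)\gamma$. By (C2), $k$ bond centres have $C=na-\frac{k-1}2+\frac{(n-k)^2}{2k}$. Restoring the factor $\rho$ gives (10). ∎

## Appendix D: Proof of Theorem 3

### 1. Derivation of Eq. (12)

Let $n=3$ and $1\le j<t$, and use bond units. Let $Z$ be the set of bond centres. Each absorbs flux one, $C(Z)=3^j/15$, and $0\le h_Z\le1/12$. Put
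$$f_0=h_Z+\tfrac5{12}\le\tfrac12,\qquad\mathcal L(g)=\mathcal E(g)+2\sum_{z\in Z}g(z).$$

We claim that every vertex $p$ has a function $g_p\ge0$ with $g_p(p)\ge f_0(p)$ and $\mathcal L(g_p)\le3/2$.

Choose a bond containing $p$, with centre $M$. Let $p'$ be the point of its spine nearest to $p$, at distance $s\le1/2$ from the nearer end. We make $g_p$ vanish on $Z\setminus\{M\}$ and harmonic wherever it is not prescribed. The conductance to $Z\setminus\{M\}$ is at most $1/(s+\frac14)$ from $p'$ through the nearer end, and at most $4/3$ from $M$ through the other end.

If $s\le3/8$, set $g_p(p')=1/2$ and $g_p(M)=s$. Then $g_p(p)=1/2$, and
$$\mathcal L(g_p)\le\frac1{4s+1}+\frac12+s+\frac43s^2\le\frac32.$$
The last inequality follows from convexity and the values at $s=0$ and $s=3/8$.

If $s>3/8$, set $g_p=f_0$ on the path from $p$ to $M$. This path lies in one subcell, so its energy is at most $\rho a=1/45$. Hence
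$$\mathcal L(g_p)\le\frac1{45}+\frac25+\frac43\Big(\frac5{12}\Big)^2+\frac56<\frac32.$$
This proves the claim.

Given any $A$, put $g=\max_{p\in A}g_p$. On each edge, the absolute increment of $g$ is at most the largest absolute increment of the $g_p$. Thus $\mathcal L(g)\le\frac32|A|$.

Since $f_0-g\le0$ on $A$, identity (3) gives $D(A)\ge\mathcal I(f_0-g)$. Evaluating the right side by (3), now with the set $Z$, yields
$$C(A)\ge\tfrac9{10}\,3^j-\tfrac32|A|.\tag{D1}$$
The $3^{j-1}$ new vertices have $C=\frac25\,3^j$, so they attain this bound. Restoring the factor $18^{-j}$ proves (12).

### 2. Derivation of Eq. (2) for $n=3$

Combining flows in the three cells of level one gives
$$V_{k_1+k_2+k_3}\le\rho\,(V_{k_1}+V_{k_2}+V_{k_3}).\tag{D2}$$
Hence $\Psi_i(x)=6^iV_{\lfloor3^ix\rfloor}$ is nonincreasing in both $i$ and $x$. Its limit $\Psi$ satisfies $\Psi(3x)=\Psi(x)/6$ and $\Psi(k)\le V_k$, and it is positive by (12).

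Iterating (D2) gives the convexity inequality for $\Psi$ with triadic rational weights. Monotonicity extends it to all weights, so $\Psi$ is convex and continuous. The monotone functions $\Psi_i$ then converge uniformly on $[1,3]$, and $V_k/\Psi(k)\to1$.

Set $\Phi_3(u)=2\cdot6^u\Psi(3^u)$. The lower bound in (2) follows from (5).

For the upper bound we repeat a fixed pattern, as in [7]. Fix $\eta>0$. For $K$ large, each integer $k_0\in[K,3K)$ has a set of at most $k_0$ traps with $C\le(1+\eta)\Psi(k_0+1)$. Given a large $k$, choose $i$ with $k_0=\lfloor k/3^i\rfloor$ in this range. Copy the corresponding set and its flow into every cell of level $i$, which is possible once $k/N$ is small.

The resulting flow has energy at most $(1+\eta)\Psi(k)$. Moving the traps to midpoints cell by cell, as in Appendix A, adds at most $2^{-t-1}3^{-i}=o(k^{-\theta})$. The change of loads in Appendix A is also negligible. Letting $\eta\to0$ proves (2).

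Finally, (D1) gives $\Psi(x)\ge\frac3{20}-\frac x{12}$, with equality at $x=1$. If $\Phi_3$ were constant, then $\Psi(x)=x^{-\theta}/15$, and tangency would force $\theta=5/4$. But $\theta=\log6/\log3$. ∎
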